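\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Hq}{\mathbb{H}}
\newcommand{\n}{\vec{n}}
\newcommand{\Lr}{\vec{L}}
\newcommand{\Ar}{\mathring{A}}
\newcommand{\Di}{\mathcal{D}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\step}[2]{\par\medskip\noindent\underline{\textbf{Step #1:}} \textbf{#2}\par\nopagebreak\noindent\ignorespaces}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{Minimal bubbling of Willmore immersions through a cubic Dirac system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of N.~Marque's convergence theorem for Willmore immersions with a simple minimal bubble, and obtain $C^\infty$ instead of $C^{2,\alpha}$ convergence. Once the Willmore equation is written as a Dirac system, a single absorption argument carries estimates from a fixed annulus across the concentration point.
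\end{abstract}

\tableofcontents

\section{Introduction}

We study conformal Willmore immersions of the unit disk $\D$ into $\R^3$. Points of $\D$ are written $z=x+iy$, the disk of radius $r$ about $0$ is $\D_r$, and derivatives and integrals refer to the flat metric. A conformal immersion $\Phi$ has a conformal factor $\lambda$, a Gauss map $\n$ and a mean curvature $H$, determined by
\begin{equation}\label{basic}
|\Phi_x|=|\Phi_y|=e^\lambda,\qquad \Phi_x\times\Phi_y=e^{2\lambda}\n,\qquad \Delta\Phi=2He^{2\lambda}\n .
\end{equation}
Its Willmore energy is $\int H^2e^{2\lambda}$ and its total curvature is $\int|\nabla\n|^2$. If $g$ is the induced metric and $\Ar$ the tracefree second fundamental form, the two densities are related by
\begin{equation}\label{densities}
|\nabla\n|^2=\big(2H^2+|\Ar|_g^2\big)e^{2\lambda}.
\end{equation}
The immersion is Willmore when it solves the Euler--Lagrange equation of the Willmore energy,
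\begin{equation}\label{scalar}
\Delta H+|\Ar|_g^2e^{2\lambda}H=0 .
\end{equation}

The compactness theory for this equation starts from the $\varepsilon$-regularity of E.~Kuwert and R.~Sch\"atzle \cite{KS} and of T.~Rivi\`ere \cite{Riv}. In conformal coordinates it reads as follows (see theorem I.5 in \cite{Riv} and theorem I.1 in \cite{BR}; weak immersions are recalled in section \ref{secweak}).

\begin{theo}\label{classical}
For each $C_0$ there are $\varepsilon_0>0$ and $C$ such that any conformal weak Willmore immersion of $\D$ with $\|\nabla\lambda\|_{L^{2,\infty}(\D)}\le C_0$ and $\int_\D|\nabla\n|^2<\varepsilon_0$ satisfies $e^{-\lambda}|\nabla^2\Phi|\le C$, and hence $|\nabla\n|+|\nabla\lambda|\le 2C$, on $\D_{1/2}$.
\end{theo}

Bubbles form where the total curvature concentrates. Y.~Bernard and T.~Rivi\`ere \cite{BR} proved that, as long as the conformal class does not degenerate, no energy is left in the necks. N.~Marque (theorem 1.3 in \cite{Mar}) then showed that in the presence of a single minimal bubble the immersions converge in $C^{2,\alpha}$ across the concentration point. Our purpose is to give a simpler proof of his theorem, in the following stronger form.

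\begin{theo}\label{main}
Consider a sequence $\Phi^\varepsilon:\D\to\R^3$, $\varepsilon\to0$, of conformal weak Willmore immersions such that
\begin{enumerate}
\item\label{h1} $\int_\D|\nabla\n^\varepsilon|^2\le M<\infty$;
\item\label{h2} $\|\nabla\lambda^\varepsilon\|_{L^{2,\infty}(\D)}\le M$;
\item\label{h3} $\displaystyle\lim_{R\to\infty}\lim_{\varepsilon\to0}\int_{\D_{1/R}\setminus\D_{\varepsilon R}}|\nabla\n^\varepsilon|^2=0$;
\item\label{h4} $\Phi^\varepsilon$ converges in $C^\infty_{\mathrm{loc}}(\D\setminus\{0\})$ to a branched Willmore immersion $\Phi^0$ of $\D$;
\item\label{h5} for some constants $C^\varepsilon>0$, the maps $(\Phi^\varepsilon(\varepsilon\,\cdot)-\Phi^\varepsilon(0))/C^\varepsilon$ converge in $C^\infty_{\mathrm{loc}}(\C)$ to a minimal immersion $\Psi$.
\end{enumerate}
Then $\Phi^\varepsilon\to\Phi^0$ in $C^\infty_{\mathrm{loc}}(\D)$, and in particular in $C^{2,\alpha}$ for every $\alpha<1$. Hypotheses \ref{h1} and \ref{h2} may be omitted.
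\end{theo}

Here, as in \cite{Mar}, what has to be proved is the convergence near $0$. Near $\partial\D$ the conclusion is hypothesis \ref{h4} itself, and it holds up to the boundary whenever that hypothesis does. Smooth convergence is compatible with bubbling because $\nabla\Phi^0$ may vanish at $0$. For instance, the Enneper surfaces $\mathrm{Re}\big(\varepsilon^2z-\frac{z^3}{3},\,i(\varepsilon^2z+\frac{z^3}{3}),\,\varepsilon z^2\big)$ converge smoothly to a triple plane. An example of minimal bubbling on closed surfaces is built in \cite{Mar2}.

The proof in \cite{Mar}, which is the only earlier one we know, works with T.~Rivi\`ere's potentials $\Lr$, $S$ and $\vec R$. Its key observation is that the system for $S$ and $\vec R$ can be written with coefficients $H\nabla\Phi$ in place of $\nabla\n$. To exploit this, $e^\lambda\Lr$ is bounded in $L^{2,\infty}$ separately on the bubble and on the degenerating neck, using two Harnack inequalities for $\lambda$. These bounds are matched, and then improved through Wente inequalities in Lorentz spaces and a Morrey decay argument.

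We keep the potential $\Lr$ and the idea that only the mean curvature should appear as a coefficient, but we need none of these estimates. We attach to $\Phi$ two quaternion valued functions, or spinors, $\psi$ and $\varphi$. The gradient of $\Phi$ is quadratic in $\psi$, and
\begin{equation}\label{system}
\Di\psi=U\psi,\qquad \Di\varphi=U\varphi,\qquad U=\langle\psi,\varphi\rangle=He^\lambda,
\end{equation}
where $\Di$ is the flat Dirac operator. Viewed as linear equations, these have a potential $U$ for which $\int U^2$ is the Willmore energy. When this energy is small, Sobolev's inequality bounds $\psi$ and $\varphi$ on a disk by their values on a surrounding annulus. We take a \emph{fixed} annulus, on which hypothesis \ref{h4} controls everything. Since (\ref{system}) is polynomial in $\psi$ and $\varphi$, bounds on all derivatives follow.

The same estimate gives the $\varepsilon$-regularity with mean curvature control of \cite{Mar} (theorem 1.4 there; note that $|H\nabla\Phi|=\sqrt2\,|H|e^\lambda$).

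\begin{theo}\label{epsreg}
There is an absolute constant $\delta>0$ with the following property. If a conformal weak Willmore immersion $\Phi$ of $\D$ satisfies
$$\|\nabla\lambda\|_{L^{2,\infty}(\D)}+\|\nabla\n\|_{L^2(\D)}\le C_0\qquad\text{and}\qquad\|He^\lambda\|_{L^2(\D)}\le\delta,$$
then for all $0<r<1$ and $m\in\mathbb N$
$$\|He^\lambda\|_{C^m(\D_r)}\le C\|He^\lambda\|_{L^2(\D)},\qquad\|\nabla\Phi\|_{C^m(\D_r)}\le C\|\nabla\Phi\|_{L^2(\D)},$$
where $C$ depends only on $r$, $m$ and $C_0$.
\end{theo}

In \cite{Mar} the norms on the left are those of $L^\infty$ and $W^{2,p}$, and the constant also depends on the scale at which $\nabla\n$ concentrates. Higher order estimates on the mean curvature under the classical smallness assumption were obtained by A.~Michelat and T.~Rivi\`ere (theorem 3.8 in \cite{MR}).

The ingredients of our argument have well-known origins. Lemma \ref{first} is the spinor, or generalized Weierstrass, representation of surfaces (see \cite{Tai,Fri}, and \cite{KPP,PP} for its quaternionic form). The function $Q$ in lemma \ref{second} is, up to conventions, the one-step B\"acklund transform of F.~Burstall, D.~Ferus, K.~Leschke, F.~Pedit and U.~Pinkall (section 9 in \cite{BFLPP}). The idea of obtaining regularity for Willmore surfaces from the Dirac equation with an $L^2$ potential appears in the work of M.~U.~Schmidt \cite{Sch} and of R.~Ogilvie and M.~U.~Schmidt \cite{OS} on constrained minimizers. Absorbing a small potential is a standard device for cubic Dirac equations, see Q.~Chen, J.~Jost and G.~Wang \cite{CJW}. Our contribution is the observation that these tools, applied from a fixed annulus, make the bubble and neck estimates unnecessary. We prove all that we use of them.

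Section \ref{secdirac} derives (\ref{system}), section \ref{secannulus} contains the estimate, and section \ref{secmain} deduces theorem \ref{main}. The only analytic results quoted in these sections are the smoothness of each individual weak Willmore immersion and the textbook inequalities listed in the appendix. Theorem \ref{classical} is used only in section \ref{seceps}, for theorem \ref{epsreg}.

\section{A Dirac system for Willmore immersions}\label{secdirac}

\subsection{Weak Willmore immersions and quaternions}\label{secweak}

A conformal weak immersion of $\D$ is a Lipschitz conformal map $\Phi:\D\to\R^3$ with $\lambda\in L^\infty$ and $\nabla\n\in L^2$. Following \cite{Riv}, it is called Willmore if, in the sense of distributions,
\begin{equation}\label{weak}
\mathrm{div}\big(\nabla\vec H-3\pi_{\n}(\nabla\vec H)+\nabla^\perp\n\times\vec H\big)=0 .
\end{equation}
Here $\vec H=H\n$, $\pi_{\n}=\langle\n,\cdot\rangle\n$ and $\nabla^\perp=(-\partial_y,\partial_x)$. T.~Rivi\`ere proved that such a map is smooth in $\D$, and that (\ref{weak}) is then equivalent to (\ref{scalar}) (see \cite{Riv} and section VII.7.3 of \cite{Riv2}). All immersions below are therefore smooth, although this comes with no uniform bound.

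Let $\Hq$ be the algebra of quaternions, with basis $1,\qi,\qj,\qk$ and scalar product $\langle p,q\rangle=\mathrm{Re}(\bar pq)$. We identify $\R^3$ with $\mathrm{Im}\,\Hq$, so that $vw=-\langle v,w\rangle+v\times w$ for $v,w\in\R^3$. In particular $\n^2=-1$. The Dirac operator acts on $\Hq$-valued functions by
$$\Di u=\qi\,u_y-\qj\,u_x .$$
It satisfies $\Di^2=-\Delta$ and $\qk\,\Di u=\qi\,u_x+\qj\,u_y$.

\subsection{The spinor of a conformal immersion}

\begin{lem}\label{first}
Let $\Phi:\D\to\R^3$ be a smooth conformal immersion. There is a smooth $\psi:\D\to\Hq$ with $|\psi|^2=e^\lambda$ such that
\begin{equation}\label{rep}
\Phi_x=\bar\psi\,\qi\,\psi,\qquad\Phi_y=\bar\psi\,\qj\,\psi,\qquad\psi\,\n=\qk\,\psi,
\end{equation}
and $\Di\psi=He^\lambda\psi$.
\end{lem}

\begin{proof}
The unit quaternions cover the positive orthonormal frames of $\R^3$ through the map $q\mapsto(\bar q\qi q,\bar q\qj q,\bar q\qk q)$. As $\D$ is simply connected, the frame $(e^{-\lambda}\Phi_x,e^{-\lambda}\Phi_y,\n)$ has a smooth lift $q$. Then $\psi=e^{\lambda/2}q$ satisfies (\ref{rep}).

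For a constant $v\in\mathrm{Im}\,\Hq$ we have $d(\bar\psi v\psi)=2\,\mathrm{Im}(\bar\psi v\,d\psi)$. Hence
$$0=\partial_y\Phi_x-\partial_x\Phi_y=2\,\mathrm{Im}(\bar\psi\,\Di\psi).$$
Since $\psi$ does not vanish, $\Di\psi=U\psi$ for a real function $U$. In the same way
$$\Delta\Phi=2\,\mathrm{Im}(\bar\psi\,\qk\,\Di\psi)=2U\,\bar\psi\,\qk\,\psi=2Ue^\lambda\n,$$
and (\ref{basic}) gives $U=He^\lambda$.
\end{proof}

\subsection{The second spinor of a Willmore immersion}

\begin{lem}\label{second}
Assume moreover that $\Phi$ is Willmore, and let $z_0\in\D$. There is a smooth $Q:\D\to\Hq$ with
\begin{equation}\label{Qbound}
Q(z_0)=H(z_0),\qquad|Q_x|=|Q_y|\le|\nabla H|+|H|\,|\nabla\n|,
\end{equation}
such that $\psi$ and $\varphi:=\psi Q$ solve (\ref{system}).
\end{lem}

\begin{proof}
By Poincar\'e's lemma, the divergence free field in (\ref{weak}) equals $\nabla^\perp\Lr$ for a smooth $\Lr:\D\to\R^3$ with $\Lr(z_0)=0$. The derivatives of $\n$ are orthogonal to $\n$, so in terms of quaternionic products
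$$\nabla^\perp\Lr=-2\,\nabla H\,\n+H\big(\nabla\n-\n\,\nabla^\perp\n\big).$$
With $V=\n_x+\n\,\n_y$, the two components of the last bracket are $V$ and $\n_y-\n\,\n_x=-\n V$. We set $Q=H-\frac12\Lr$ and find
$$Q_x=H_x+H_y\,\n+\tfrac12H\,\n V,\qquad Q_y=H_y-H_x\,\n+\tfrac12HV .$$
Thus $Q_x=\n\,Q_y$, and (\ref{Qbound}) holds. Using $\psi\n=\qk\psi$ and $\qj\qk=\qi$, we get
$$\Di(\psi Q)-(\Di\psi)Q=\qi\,\psi\,Q_y-\qj\,\psi\,\n\,Q_y=(\qi-\qj\qk)\,\psi\,Q_y=0,$$
that is $\Di\varphi=He^\lambda\varphi$. Finally $\langle\psi,\varphi\rangle=|\psi|^2\,\mathrm{Re}\,Q=He^\lambda$.
\end{proof}

\begin{remark}
The potentials used in \cite{Mar} are given by $d(S+\vec R)=2\,d\Phi\,Q=2\bar\psi(\qi\,dx+\qj\,dy)\varphi$. System (\ref{system}) is thus a factorization of the system studied there. Unlike $H\nabla\Phi$, its coefficient $U$ is a polynomial in the unknowns, which is why the bootstrap below does not stop.
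\end{remark}

\section{Control of a disk by an annulus}\label{secannulus}

From now on $\delta=\frac1{2K}$, where $K$ is the absolute constant in the Sobolev inequality (\ref{sobolev}).

\begin{theo}\label{annulus}
Let $0<r<s<t<1$ and $\Omega=\{s\le|z|\le t\}$. Let $\Phi$ be a conformal Willmore immersion of $\D$ such that
$$\|He^\lambda\|_{L^2(\D_t)}\le\delta\qquad\text{and}\qquad e^\lambda+|\nabla\n|+|H|+|\nabla H|\le\Lambda\quad\text{on }\Omega .$$
Then for every $m\in\mathbb N$ there is a constant $C$, depending only on $m,r,s,t$ and $\Lambda$, such that
$$\|\nabla\Phi\|_{C^m(\D_r)}\le C,\qquad\|He^\lambda\|_{C^m(\D_r)}\le C\|H\|_{C^1(\Omega)} .$$
\end{theo}

\begin{proof}
Take $\psi$ and $\varphi=\psi Q$ from lemmas \ref{first} and \ref{second}, with $z_0\in\Omega$. The letter $u$ stands for either of $\psi$ and $\varphi$, and we write $[u]=\sup_\Omega|u|$.

\step{1}{Control on the annulus}
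Each point of $\Omega$ is joined to $z_0$ within $\Omega$ by a path of length at most $\pi+1$. Integrating (\ref{Qbound}) along it gives $|Q|\le C\|H\|_{C^1(\Omega)}$ on $\Omega$. Since $|\psi|^2=e^\lambda$,
\begin{equation}\label{onannulus}
[\psi]\le C,\qquad[\varphi]\le C\|H\|_{C^1(\Omega)}\le C .
\end{equation}

\step{2}{$L^8$ control on the disk}
Fix $\eta\in C_c^\infty(\D_t,\R)$ equal to $1$ on $\D_s$. By (\ref{system}), $|\Di(\eta u)|\le|U||\eta u|+|\nabla\eta||u|$, and $\nabla\eta$ is supported in $\Omega$. Inequality (\ref{sobolev}) and H\"older's inequality with $\frac58=\frac12+\frac18$ give
$$\|\eta u\|_{L^8}\le K\|\Di(\eta u)\|_{L^{8/5}}\le K\|U\|_{L^2(\D_t)}\|\eta u\|_{L^8}+C[u]\le\tfrac12\|\eta u\|_{L^8}+C[u].$$
The left-hand side is finite because $u$ is smooth. Therefore
\begin{equation}\label{L8}
\|u\|_{L^8(\D_s)}\le C[u].
\end{equation}

\step{3}{Control of the derivatives}
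Let $p=\frac83$, and let $B_m$ be the disk of radius $r+\frac{s-r}{m+1}$ about $0$. We show by induction that, for both choices of $u$,
\begin{equation}\label{induction}
\|u\|_{W^{m,p}(B_m)}+\|\Di u\|_{W^{m,p}(B_m)}\le C[u].
\end{equation}
For $m=0$ this follows from (\ref{onannulus}), (\ref{L8}) and H\"older's inequality, since $|\Di u|\le|\psi||\varphi||u|$. If (\ref{induction}) holds for $m$, the interior estimate (\ref{interior}) gives $\|u\|_{W^{m+1,p}(B_{m+1})}\le C[u]$. As $p>2$, the space $W^{m+1,p}(B_{m+1})$ is an algebra, so the norm of $\Di u=\langle\psi,\varphi\rangle u$ in it is at most $C[\psi][\varphi][u]\le C[u]$. This is (\ref{induction}) for $m+1$.

The embedding $W^{m+1,p}\subset C^m$ now yields $\|u\|_{C^m(\D_r)}\le C[u]$. Both conclusions follow from (\ref{onannulus}), because $\nabla\Phi=(\bar\psi\qi\psi,\bar\psi\qj\psi)$ and $He^\lambda=\langle\psi,\varphi\rangle$.
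\end{proof}

\section{Convergence across a minimal bubble: proof of theorem \ref{main}}\label{secmain}

\step{1}{The Willmore energy is small near the origin}
Write $U^\varepsilon=H^\varepsilon e^{\lambda^\varepsilon}$. By (\ref{densities}) and hypothesis \ref{h3}, we can fix $R>1$ such that
$$\limsup_{\varepsilon\to0}\int_{\D_{1/R}\setminus\D_{\varepsilon R}}(U^\varepsilon)^2<\delta^2 .$$
The Willmore energy is unchanged by reparametrizations, translations and dilations. Hence hypothesis \ref{h5} shows that $\int_{\D_{\varepsilon R}}(U^\varepsilon)^2$ tends to the Willmore energy of $\Psi$ on $\D_R$, which is $0$. For small $\varepsilon$ we thus have
\begin{equation}\label{small}
\|U^\varepsilon\|_{L^2(\D_{1/R})}\le\delta .
\end{equation}

\step{2}{Conclusion}
Branch points are isolated, so there are $0<s<t<\frac1R$ such that $\Phi^0$ is an immersion on $\Omega=\{s\le|z|\le t\}$. By hypothesis \ref{h4}, the functions $\lambda^\varepsilon$, $\n^\varepsilon$ and $H^\varepsilon$ converge smoothly on $\Omega$. In view of (\ref{small}), theorem \ref{annulus} applies for small $\varepsilon$, with $r=s/2$ and with $\Lambda$ independent of $\varepsilon$. It bounds $\nabla\Phi^\varepsilon$ in $C^m(\D_r)$ for every $m$.

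The maps $\Phi^\varepsilon$ converge pointwise to $\Phi^0$ on $\D_r\setminus\{0\}$, so they too are bounded in every $C^m(\D_r)$. By the Arzel\`a--Ascoli theorem the sequence is precompact in each of these spaces, and its only possible limit is the continuous map $\Phi^0$. Hence $\Phi^\varepsilon\to\Phi^0$ in $C^m(\D_r)$ for all $m$. Hypothesis \ref{h4} gives the convergence on the rest of the disk. \qed

\begin{remark}
Hypotheses \ref{h3} and \ref{h5} served only to obtain (\ref{small}). Under hypothesis \ref{h4}, the convergence is therefore smooth as soon as the Willmore energy of some fixed disk about $0$ stays below $\delta^2$, whatever the number of bubbles.
\end{remark}

\section{Interior estimates: proof of theorem \ref{epsreg}}\label{seceps}

It suffices to find an annulus on which theorem \ref{annulus} can be applied. Let $\varepsilon_0$ be given by theorem \ref{classical}, let $N$ be the least integer greater than $C_0^2/\varepsilon_0$, and set $d=\frac{1-r}{5N}$. Among the $N$ disjoint annuli
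$$\{a<|z|<a+5d\},\qquad a=r,\ r+5d,\ \dots,\ 1-5d,$$
we choose one with total curvature less than $\varepsilon_0$, and we put
$$\Omega=\{a+2d\le|z|\le a+3d\}\subset\Omega'=\{a+d<|z|<a+4d\}.$$

The hypotheses of theorem \ref{classical} are scale invariant. Applying it on the disks of radius $d$ centered in $\Omega'$, we get $|\nabla\n|+|\nabla\lambda|\le C$ on $\Omega'$. The statement of theorem \ref{epsreg} is invariant under dilations of $\R^3$, so we may assume that $\lambda$ vanishes at some point of $\Omega'$. Then $|\lambda|\le C$ on $\Omega'$, and consequently $\|\nabla\Phi\|_{L^2(\D)}\ge1/C$.

By (\ref{densities}), equation (\ref{scalar}) is a linear equation for $H$ whose coefficient is bounded by $C$ on $\Omega'$. The interior $W^{2,q}$ estimates (theorem 9.11 in \cite{GT}, with $q=2$ and then $q=4$) and the Sobolev embeddings give
$$\|H\|_{C^1(\Omega)}\le C\|H\|_{L^2(\Omega')}\le C\|He^\lambda\|_{L^2(\D)}\le C\delta .$$
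Theorem \ref{annulus} therefore applies, and yields
$$\|He^\lambda\|_{C^m(\D_r)}\le C\|He^\lambda\|_{L^2(\D)},\qquad\|\nabla\Phi\|_{C^m(\D_r)}\le C\le C'\|\nabla\Phi\|_{L^2(\D)} .$$
As $a$ takes one of $N$ prescribed values, the constants depend only on $r$, $m$ and $C_0$. \qed

\appendix
\section{Appendix: linear estimates}

We use the following classical facts.
\begin{itemize}
\item The Calder\'on--Zygmund inequality (theorem 9.9 in \cite{GT}): with $\Gamma=\frac1{2\pi}\log|z|$, one has $\|\nabla^2(\Gamma*f)\|_{L^p(\D)}\le C_p\|f\|_{L^p(\D)}$ for $f\in C_c^\infty(\D)$ and $1<p<\infty$.
\item Sobolev's inequality (theorem 7.10 in \cite{GT}): $\|v\|_{L^8}\le C\|\nabla v\|_{L^{8/5}}$ for $v\in C_c^\infty(\D)$.
\item On a disk, for $p>2$ and $m\ge0$, the space $W^{m+1,p}$ embeds in $C^m$, and multiplication is continuous on it (theorems 4.12 and 4.39 in \cite{AF}).
\end{itemize}

\begin{lem}
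There is an absolute constant $K$ such that
\begin{equation}\label{sobolev}
\|v\|_{L^8}\le K\|\Di v\|_{L^{8/5}}\qquad\text{for all }v\in C_c^\infty(\D,\Hq).
\end{equation}
Moreover, if $1<p<\infty$, $m\in\mathbb N$ and $0<a<b<1$, then every $u\in C^\infty(\D,\Hq)$ satisfies
\begin{equation}\label{interior}
\|u\|_{W^{m+1,p}(\D_a)}\le C(m,p,a,b)\big(\|\Di u\|_{W^{m,p}(\D_b)}+\|u\|_{W^{m,p}(\D_b)}\big).
\end{equation}
\end{lem}

\begin{proof}
For $v\in C_c^\infty(\D,\Hq)$ we have $v=\Gamma*\Delta v=-\Di(\Gamma*\Di v)$. The Calder\'on--Zygmund inequality thus gives $\|\nabla v\|_{L^p}\le C_p\|\Di v\|_{L^p}$. With $p=\frac85$, this and Sobolev's inequality prove (\ref{sobolev}). To get (\ref{interior}), apply the same bound to the derivatives of order at most $m$ of $\eta u$, where $\eta\in C_c^\infty(\D_b,\R)$ equals $1$ on $\D_a$.
\end{proof}

\end{document}
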